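# Trajectories asymptotic to formal invariant curves: a short proof by quadratic Lyapunov forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Gal and Sanz Sánchez proved that a formal invariant curve of a smooth vector field, not contained in the formal singular locus, has an asymptotic trajectory, and that these trajectories fill a connected manifold in suitable horns. We give a short proof of the full theorem. It uses no normal form, no center manifold and no induction on the dimension. We solve one Lyapunov equation in formal Laurent series, and then apply a cone argument.

## 1. Statement and background

Let $\xi$ be a $C^\infty$ vector field near $0\in\mathbb R^m$, with Taylor series $\hat\xi$. We assume $m\ge2$; on the line, each half-line germ is itself the required trajectory. Trajectories are taken in the complement of the origin.

A primitive parametrization $\Gamma(t)\in(t\mathbb R[[t]])^m\setminus\{0\}$, with the convention $t>0$, defines a formal *half-branch* $\Gamma^+$. The other half-branch is given by $\Gamma(-t)$. The curve is invariant and not contained in the formal singular locus when
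$$(\hat\xi\circ\Gamma)\wedge\Gamma'=0,\qquad \hat\xi\circ\Gamma\neq0. \tag{H}$$

We use the terminology of [LS, §5]. Successive spherical point blow-ups along $\Gamma^+$ give maps $\Sigma_k:X_k\to\mathbb R^m$ and points $a_k\in X_k$, the oriented iterated tangents, with $a_0=0$.

- A curve is *asymptotic* to $\Gamma^+$ if, for every $k$, its lift to $X_k$ tends to $a_k$.
- An open set $V\subset\mathbb R^m\setminus\{0\}$ is a *horn neighborhood* of $\Gamma^+$ if the closure of $\Sigma_k^{-1}(V)$ is a neighborhood of $a_k$ for some $k$, and hence for all larger $k$. The least such $k$ is its *opening*.

**Theorem** (Le Gal–Sanz Sánchez). *Assume (H). Then $\xi$ has a trajectory asymptotic to $\Gamma^+$.*

*More precisely, let $U$ be a neighborhood of $0$. For every sufficiently large $k$ there are a horn neighborhood $V\subset U\setminus\operatorname{Sing}\xi$ of opening $k$ and a nonempty, closed, connected, locally invariant topological submanifold $S$ of $V$, of positive dimension, such that:*

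1. *for $b\in S$, one of the two half-trajectories from $b$ stays in $S$, tends to $0$ and is asymptotic to $\Gamma^+$;*
2. *for $b\in V\setminus S$, the trajectory through $b$ leaves $V$ in finite time, both positive and negative;*
3. *every half-trajectory asymptotic to $\Gamma^+$ eventually lies in $S$.*

This contains Theorems 1 and 2 of [LS] and their precise form in [LS, §5].

### Previous work

Dimension three was treated by Bonckaert [B] and Bonckaert–Dumortier [BD]. The existence assertion also has older antecedents, in the realization of formal solutions of singular differential systems by Kuznetsov [K1, K2] and, for linear systems, Malgrange [M]. To my knowledge those arguments rest on the formal reduction theory of linear systems. I have not re-examined the originals, and nothing below depends on them.

The only proof of the full theorem that I know is that of [LS]. Recent work on Arnold's instability problem [Y] quotes the theorem as an external input. The proof in [LS] has four stages:

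- a real version of Turrittin's theorem [BCS];
- a nonlinear Turrittin–Ramis–Sibuya normal form;
- singular changes of variables that remove the dominant rotations;
- an induction on finitely differentiable center manifolds, using Carr's accompanying trajectories.

### What is new

The contribution is the proof, which needs none of these four stages. After a routine reduction to a differential system (§2), it has three steps.

- The Lyapunov equation of the linearized system has a formal solution for generic weight, with pole order independent of the weight. This follows from one linear dependence relation (§3).
- A truncation of that solution gives monotone quadratic forms. They produce a Lipschitz graph of solutions with prescribed polynomial decay (§§4–5).
- As the weight grows these graphs are nested, so they stabilize. They then consist of flat solutions (§5).

The same quadratic forms define the horn (§6). No step distinguishes cases according to the eigenvalues of $\xi$.

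Indefinite quadratic Lyapunov functions are a classical tool for dichotomies and invariant manifolds [C, MK], and the construction of the graph is Hadamard's graph transform. The computation in §3 is a form of Lagrange's adjoint identity, followed by the usual indicial recursion. I know of no earlier use of this combination to realize formal curves.

We use only the following standard results: resolution of a formal curve by point blow-ups (recalled in §2), Borel's lemma, the Cauchy–Lipschitz and Arzelà–Ascoli theorems, and invariance of domain (a continuous injection $\mathbb R^d\to\mathbb R^d$ has open image).

**Notation.** Put $n=m-1$ and $\theta=x\,d/dx$. Estimates refer to $x\to0^+$. A function is *flat* if it is $O(x^j)$ for every $j$. We write $f\asymp g$ if $f=O(g)$ and $g=O(f)$.

## 2. Reduction to a differential system

The classical resolution of a formal branch says that, for large $r$, the exceptional divisor of $\Sigma_r$ is smooth at $a_r$, and the lift of $\Gamma$ is smooth and transverse to it.

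We recall the reason. Write $\Gamma=(t^\nu,\Gamma_1(t))$, where $\nu$ is the multiplicity. A blow-up divides $\Gamma_1$ by $t^\nu$ and removes the constant term. If $\nu>1$, some exponent in $\Gamma_1$ is not a multiple of $\nu$, so the multiplicity eventually drops. Once the curve is smooth, each blow-up lowers its contact with the old components of the divisor, until it misses them.

Choose coordinates $(x,y)\in[0,\infty)\times\mathbb R^n$ at $a_r$ in which the divisor is $\{x=0\}$ and the curve is $y=\hat\varphi(x)$. By Borel's lemma, $\hat\varphi$ is the Taylor series of a smooth map $\varphi$. Replacing $y$ by $y-\varphi(x)$, we may assume that the formal curve is the $x$-axis.

The Jacobian determinant of $\Sigma_r$ is a unit times a power $x^\ell$, so $\eta=x^\ell\,\Sigma_r^*\xi$ is smooth. On $\{x>0\}$ it has the same trajectories as $\xi$. Along the formal curve, $d\Sigma_r$ is invertible over $\mathbb R((x))$, so (H) passes to $\eta=(\eta_x,\eta_y)$. Thus $\eta_y(x,0)$ is flat and $\eta_x(x,0)$ has finite order $\mu$.

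The next $\mu+1$ blow-ups replace $y$ by $x^{\mu+1}y$. By Taylor's formula,
$$\eta_x(x,x^{\mu+1}y)=x^\mu\omega(x,y),\qquad \omega \text{ smooth},\quad\omega(0,0)\ne0 .$$
In the new chart the trajectories are therefore the graphs of the solutions of
$$\theta y=x^{-2\mu}\,\frac{\eta_y(x,x^{\mu+1}y)}{\omega(x,y)}-(\mu+1)y .$$

Increase $r$ to include these blow-ups. Choose $x_0<1$ so that the box $\{0<x\le x_0,\ |y|\le x_0\}$ embeds in $U\setminus\operatorname{Sing}\xi$ and $\omega\neq0$ on its closure. On this box we have a system
$$\theta y=F(x,y),\qquad x^pF \text{ smooth up to } x=0,\qquad F(x,0)\text{ flat}, \tag{1}$$
where $p\ge0$ is an integer.

Outside the divisor, a basis of neighborhoods of $a_{r+k}$ is given by
$$\Delta_k(c)=\{0<x<c,\ |y|<cx^k\},\qquad c>0 .$$
In particular, the graph of $y(x)$ is asymptotic to $\Gamma^+$ exactly when $y$ is flat.

## 3. The formal Lyapunov equation

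Let $A(x)=\partial_yF(x,0)$, and let $\hat A$ be its Laurent expansion, which has order at least $-p$.

**Lemma 1.** *There is an integer $s$ such that, for every real $\lambda$ outside a countable set, the equation*
$$\theta\hat Q+\hat A^{T}\hat Q+\hat Q\hat A-\lambda\hat Q=I \tag{2}$$
*has a symmetric solution $\hat Q$ with entries in $\mathbb R((x))$, of order exactly $-s$.*

*Proof.* For a symmetric matrix $B$ over $\mathbb R((x))$, put $LB=\theta B+\hat A^TB+B\hat A$. The symmetric matrices $B_j=L^jI$ lie in a finite-dimensional vector space over $\mathbb R((x))$. Hence they satisfy a finite nontrivial relation
$$\sum_j\alpha_jB_j=0 .$$
After multiplication by a power of $x$, all $\alpha_j$ lie in $\mathbb R[[x]]$ and the polynomial $\chi(z)=\sum_j\alpha_j(0)z^j$ is nonzero.

Let $T=\lambda-\theta$. For a scalar series $v$, Leibniz's rule gives
$$(L-\lambda)(vB_j)=vB_{j+1}-(Tv)B_j .$$
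By telescoping,
$$(L-\lambda)\sum_{0\le i<j}(T^iv)\,B_{j-1-i}=vB_j-(T^jv)\,I .$$
Take $v=\alpha_ju$ and sum over $j$. The terms $\alpha_juB_j$ cancel, so the matrix
$$\hat Q=-\sum_j\sum_{0\le i<j}T^i(\alpha_ju)\,B_{j-1-i}$$
satisfies
$$(L-\lambda)\hat Q=(Pu)\,I,\qquad\text{where } Pu=\sum_jT^j(\alpha_ju).$$

It remains to solve the scalar equation $Pu=1$. We have
$$P(x^i)=\chi(\lambda-i)\,x^i+\text{higher powers of }x .$$
Exclude the countably many $\lambda$ for which $\chi(\lambda-i)=0$ for some integer $i\ge0$. Then $Pu=1$ is solved term by term in $\mathbb R[[x]]$.

The coefficients of $u$, and hence those of $\hat Q$, are rational functions of $\lambda$. The order of $\hat Q$ is bounded below independently of $\lambda$, and $\hat Q\ne0$ by (2). Let $x^{-s}$ be the first power whose coefficient does not vanish identically in $\lambda$. Finally, exclude the finitely many zeros of that coefficient. ∎

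Comparing orders in (2) gives $s+p\ge0$. Put
$$N=s+p+1\ge1 .$$
Call a real number $\kappa>0$ *good* if $\lambda=2\kappa+p+1$ is allowed in Lemma 1. Good numbers are dense in $(0,\infty)$, and $N$ does not depend on $\kappa$.

## 4. Two monotone quadratic forms

We first modify (1) outside the horn
$$H=\{0<x\le x_0,\ |y|\le x^N\}.$$
Write $F(x,y)=A(x)y+G(x,y)$. On $H$ we have $\|\partial_yG\|\le Cx^{N-p}$. Let $\rho_x$ be the nearest-point projection of $\mathbb R^n$ onto the ball $|y|\le x^N$; it is $1$-Lipschitz. Consider
$$\theta y=A(x)y+G(x,\rho_x(y)),\qquad 0<x\le x_0,\quad y\in\mathbb R^n. \tag{3}$$
This system agrees with (1) on $H$. From now on, *solution* means solution of (3).

The right side of (3) is continuous, and globally Lipschitz in $y$, locally uniformly in $x$. So every solution is defined on all of $(0,x_0]$. Evaluation at any $x$ identifies the space of solutions with $\mathbb R^n$, and the resulting topology does not depend on $x$.

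If $w$ is either a difference of two solutions or a solution, then
$$|\theta w-Aw|\le Cx^{N-p}|w|+g(x), \tag{4}$$
where $g=0$ in the first case, and $g=|F(x,0)|$ is flat in the second.

For a quadratic form $q_x$ depending on $x$, write $\|q_x\|=\max_{|v|=1}|q_x(v)|$. For a function $w$, abbreviate $q_x(w(x))$ to $q_x(w)$.

**Lemma 2.** *Let $\kappa$ be good. There are $\tau\in(0,x_0]$ and a smooth family of nondegenerate quadratic forms $q_x$ on $\mathbb R^n$, $0<x\le\tau$, such that:*

*(a) $\|q_x\|\asymp x^{-2\kappa-N}$;*

*(b) for all solutions $y,z$, the functions $q_x(y-z)$ and $q_x(y)+x$ are nondecreasing on $(0,\tau]$.*

*Moreover, (a) and (b) also hold for the forms*
$$q_x^+(v)=q_x(v)+x^{-2\kappa}|v|^2 .$$

*Proof.* Let $\lambda=2\kappa+p+1$, and let $Q_0$ be the sum of the terms of $\hat Q$ of degree at most $p$. For any real $c$, the Laurent polynomial $Q=Q_0+cx^{p+1}I$ agrees with $\hat Q$ modulo $x^{p+1}$. Since $\hat A$ has order at least $-p$, and $-s\le p$, we get
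$$\theta Q+A^TQ+QA-\lambda Q=I+O(x),\qquad \|Q\|\asymp x^{-s}.$$

Choose $c$ with $\det Q(1)\ne0$. Then $\det Q$ is a nonzero Laurent polynomial, so it has no zero for small $x>0$. Put
$$q_x(v)=x^{-\lambda}\langle Q(x)v,v\rangle .$$
Property (a) holds because $\lambda+s=2\kappa+N$.

Let $w$ satisfy (4). Since $\|Q\|\,x^{N-p}=O(x)$, on an interval $(0,\tau]$ independent of $w$ we have
$$
\begin{aligned}
x^\lambda\,\theta\big(q_x(w)\big)&=\langle(I+O(x))w,w\rangle+2\langle Qw,\theta w-Aw\rangle\\
&\ge\tfrac12|w|^2-2\|Q\|\,g\,|w|\ \ge\ -2\|Q\|^2g^2 .
\end{aligned}
$$
If $g=0$, this gives $\theta(q_x(w))\ge0$. If $g=|F(x,0)|$, flatness gives $\theta(q_x(w))\ge-x$ after shrinking $\tau$. This proves (b).

The form $q_x^+$ is obtained by replacing $c$ with $c+1$, and the proofs of (a) and (b) apply to every $c$. ∎

The reason for having two forms is that their difference is positive definite. A lower bound for $q$ and an upper bound for $q^+$ together bound the size of a solution.

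## 5. The flat solutions

Let $W_\kappa$ be the set of solutions that are $O(x^\kappa)$, and let $W_\infty=\bigcap_\kappa W_\kappa$ be the set of flat solutions.

**Lemma 3.** *Let $\kappa$ be good, and let $\tau$ be as in Lemma 2. There are a splitting $\mathbb R^n=E^+\oplus E^-$ and a Lipschitz map $h:E^+\to E^-$ such that the set of solutions*
$$M_\kappa=\{y:\ y(\tau)\in\operatorname{graph}h\}$$
*satisfies*
$$W_{\kappa+N+1}\subset M_\kappa\subset W_\kappa .$$

*Proof.* Let $E_x^+$ and $E_x^-$ be the sums of the positive and of the negative eigenspaces of $q_x$. By nondegeneracy, $d=\dim E_x^+$ does not depend on $x$; it may be $0$ or $n$. Put $E^\pm=E_\tau^\pm$, and give each of these two spaces the norm $|v|_\tau=|q_\tau(v)|^{1/2}$. Thus
$$q_\tau(v_++v_-)=|v_+|_\tau^2-|v_-|_\tau^2\qquad(v_\pm\in E^\pm).$$

*Construction of $h$.* For $0<\delta<\tau$, let
$$Y_\delta=\{y(\tau):\ y\text{ is a solution with }y(\delta)\in E_\delta^+\}.$$
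This is a closed subset of $\mathbb R^n$ homeomorphic to $\mathbb R^d$. By Lemma 2(b), $q_\tau(v-v')\ge0$ for all $v,v'\in Y_\delta$. Hence $Y_\delta$ is the graph of a $1$-Lipschitz map $h_\delta$ from a nonempty subset of $E^+$ to $E^-$.

The domain of $h_\delta$ is closed, because $h_\delta$ is Lipschitz and its graph is closed. It is open by invariance of domain. So it is all of $E^+$.

Again by Lemma 2(b), a solution with $y(\delta)\in E_\delta^+$ satisfies
$$q_x(y)\ge-x \tag{5}$$
for $\delta\le x\le\tau$. Taking $x=\tau$ gives $|h_\delta(0)|_\tau^2\le\tau$. By Arzelà–Ascoli, along some sequence $\delta\to0$ the maps $h_\delta$ converge locally uniformly to a $1$-Lipschitz map $h:E^+\to E^-$. By continuous dependence on initial values, every $y\in M_\kappa$ satisfies (5) on all of $(0,\tau]$.

*Proof that $M_\kappa\subset W_\kappa$.* For $y\in M_\kappa$, (5) and Lemma 2(b) for $q^+$ give
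$$x^{-2\kappa}|y(x)|^2=q_x^+(y)-q_x(y)\le q_x^+(y)+x\le q_\tau^+(y)+\tau .$$

*Proof that $W_{\kappa+N+1}\subset M_\kappa$.* Let $z\in W_{\kappa+N+1}$. Since $h$ is defined on all of $E^+$, there is $y\in M_\kappa$ with $y(\tau)-z(\tau)\in E^-$. We have just shown that $y=O(x^\kappa)$, so Lemma 2(a) gives
$$|q_x(y-z)-q_x(y)|\le\|q_x\|\,|z|\,(2|y|+|z|)=O(x).$$
Together with (5), this gives $\liminf_{x\to0}q_x(y-z)\ge0$. By monotonicity, $q_\tau(y-z)\ge0$. But $q_\tau$ is negative definite on $E^-$. Hence $y(\tau)=z(\tau)$, and $z=y\in M_\kappa$. ∎

**Proposition 4.** *There is $\kappa_*$ such that $M_\kappa=W_\kappa=W_\infty$ for every good $\kappa\ge\kappa_*$. In particular, $W_\infty$ is nonempty.*

*Proof.* Choose good numbers $\kappa_1,\kappa_2,\dots$ with $\kappa_{j+1}\ge\kappa_j+N+1$. Each $M_{\kappa_j}$ is closed in the space of solutions and homeomorphic to some $\mathbb R^{d}$, with $0\le d\le n$. Passing to a subsequence, we may assume that $d$ does not depend on $j$. By Lemma 3,
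$$M_{\kappa_{j+1}}\subset W_{\kappa_{j+1}}\subset M_{\kappa_j}.$$
The first set is nonempty and closed in the last, and it is open there by invariance of domain. So the three sets are equal.

Hence $W_{\kappa_2}=W_{\kappa_3}=\dots=W_\infty$. Take $\kappa_*=\kappa_2$. For good $\kappa\ge\kappa_*$, both outer sets in Lemma 3 equal $W_\infty$, and so does $M_\kappa$. ∎

The graph of a flat solution lies in $H$ for small $x$, where it solves (1). It is therefore a trajectory of $\xi$ asymptotic to $\Gamma^+$. **This proves the existence assertion of the Theorem.**

## 6. The horn and the manifold

Fix a flat solution $y_0$. For every large integer $k$, we can choose a good $\kappa\ge\max(\kappa_*,N+1)$ with
$$k-1<\kappa+N/2<k .$$
Take the corresponding $q,q^+,\tau,h$ from Lemmas 2 and 3. Choose $\varepsilon\in(0,\tau)$ so that $|y_0(x)|+x^\kappa\le x^N$ on $(0,\varepsilon]$.

Let $Z$ be the union of the graphs over $(0,\varepsilon)$ of all flat solutions, and define
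$$V=\{(x,\,y_0(x)+w):\ 0<x<\varepsilon,\ \ |w|<x^\kappa,\ \ |q_x^+(w)|<1\},\qquad S=V\cap Z .$$
The set $V$ is open, and its closure in $\{x>0\}$ lies in $H$. Thus $V\subset U\setminus\operatorname{Sing}\xi$, and on this closure the solutions of (3) describe the trajectories of $\xi$.

**The opening of $V$ is $r+k$.** On $\Delta_k(c)$ we have $w=O(x^k)$. Hence $w=o(x^\kappa)$ and $q_x^+(w)=O(x^{2k-2\kappa-N})=o(1)$. So $\Delta_k(c)\subset V$ for small $c$.

Now choose $\beta$ with $k-1<\beta<\kappa+N/2$, and unit vectors $v_x$ with $|q_x^+(v_x)|=\|q_x^+\|$. As $x\to0$, the points $(x,\,y_0(x)+x^\beta v_x)$ enter every $\Delta_{k-1}(c)$. They eventually lie outside the closure of $V$, because
$$|q_x^+(x^\beta v_x)|\asymp x^{2\beta-2\kappa-N}\to\infty .$$
So the opening is exactly $r+k$. Since $r$ is fixed, every large opening occurs.

**$S$ is a closed, locally invariant submanifold of $V$.** Transport along solutions, $(x,y(x))\mapsto(x,y(\tau))$, is a homeomorphism of $(0,\varepsilon)\times\mathbb R^n$. By Proposition 4, it maps $Z$ onto $(0,\varepsilon)\times\operatorname{graph}h$. Hence $S$ is a closed topological submanifold of $V$, of dimension $1+\dim E^+$. It contains the graph of $y_0$ over $(0,\varepsilon)$. It is locally invariant because $Z$ is a union of graphs of solutions.

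**Property 1.** Let $y$ be a flat solution and put $w=y-y_0$. The functions $q_x(w)$ and $q_x^+(w)$ are nondecreasing, and they tend to $0$ as $x\to0$ because $w$ is flat. In particular $q_x(w)\ge0$, that is,
$$x^{-2\kappa}|w(x)|^2\le q_x^+(w).$$
Consequently, for $0<x<\varepsilon$,
$$(x,y(x))\in S\iff q_x^+(y-y_0)<1 . \tag{6}$$
This condition holds for small $x$, and once it holds it continues to hold as $x$ decreases. So from any point of $S$, the half-trajectory along which $x$ decreases stays in $S$ and is asymptotic to $\Gamma^+$.

**$S$ is connected.** Take two points of $S$. Since $W_\infty$ is homeomorphic to $E^+$, the flat solutions through them are joined by a path $(z_t)_{0\le t\le1}$ in $W_\infty$. By (6), the sets
$$\{t\in[0,1]:\ (x,z_t(x))\in S\}$$
are open, increase as $x$ decreases, and cover $[0,1]$. By compactness, they equal $[0,1]$ for all small $x$. Move the two points along their trajectories down to such an $x$, and join them there by $t\mapsto(x,z_t(x))$. The whole path lies in $S$.

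**Property 2.** Let $b=(x_b,y(x_b))\in V\setminus S$, where $y$ is a solution. Then $y$ is not flat, so $y\notin W_\kappa$ by Proposition 4. Its graph therefore leaves $V$ at some $x\in(0,x_b)$. It also leaves $V$ at some $x\in(x_b,\varepsilon]$. Between the first exits on the two sides, the graph is a compact arc in $H$. This is an arc of a trajectory on which $\xi$ does not vanish, so it is traversed in finite time.

**Property 3.** A half-trajectory asymptotic to $\Gamma^+$ eventually stays in $\Delta_k(c)\subset V$. By Property 2, it then lies in $S$.

This completes the proof of the Theorem. ∎

**Remark.** Fast rotation is the hardest case in [BD] and [LS], and a simple example shows why it causes no difficulty here. Suppose $\hat A=\alpha I+J(x)$, with $\alpha$ real and $J$ skew-symmetric with a pole of any order. Then $\hat Q=I/(2\alpha-\lambda)$ solves (2), whatever $J$ is. For large $\lambda$ this form is negative definite, so $S$ is a single trajectory. In general, Lemma 1 supplies a suitable form without first separating the rotations from the other terms.
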